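\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalues in complex symplectic and orthogonal groups]{Local Spectral Universality for Invariant Random Matrices in Complex Symplectic and Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of a random complex symplectic or complex orthogonal matrix with prescribed singular values. We find all microscopic scaling limits of the spectrum at points of the unit circle as the rank $N$ grows, with no assumption on the singular values. The Ginibre processes of types $A$, $C$, $D$ appear if and only if both the conductance $g$ of the matrix and $N-g$ diverge. The remaining limits form an explicit family of determinantal deformations of the Katz--Sarnak processes. For bounded, nondegenerate singular values we also prove a single ring theorem, with bulk and edge universality. The proofs rest on a formula for spherical functions in terms of positive mixtures of log-convex functions.
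\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}

Take a matrix with given singular values and uniformly random singular vectors. How are its eigenvalues distributed? For $GL(N,\C)$ the macroscopic answer is the single ring theorem. It was predicted by Feinberg and Zee \cite{FZ} and proved by Guionnet, Krishnapur and Zeitouni \cite{GKZ}, see also \cite{RV}; the limiting measure is that of Haagerup and Larsen \cite{HL}. Bao, Erd\H{o}s and Schnelli \cite{BES} extended it to all scales above the eigenvalue spacing. For finite $N$, Wei and Fyodorov \cite{WF} computed the mean density, and Kieburg and K\"osters \cite{KK} related the joint laws of eigenvalues and singular values. Correlations on the scale of the spacing are harder to extract. Fyodorov and Sommers \cite{FS} found them when the matrix differs from a unitary one in bounded rank, while the formulas of Allard and Kieburg \cite{AK} for general singular values involve a single eigenvalue.

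The same question can be asked for $Sp(2N,\C)$ and $SO(n,\C)$. These are the groups of transfer matrices of disordered superconducting wires in the classes CI and DIII \cite{BFGM}. The singular values of a transfer matrix determine the conductance of the wire, and its eigenvalues are the Bloch multipliers of the periodically repeated wire. Singular values of random transfer matrices have been studied in great detail; see \cite{WW} for recent results in the pseudo-unitary case. We know of no published limit theorem for the eigenvalues in these two families of groups when the singular values are prescribed.

Here the spectrum is invariant under $z\mapsto z^{-1}$, and the fixed points $\pm1$ should have their own local statistics. For the compact groups these are the kernels of Katz and Sarnak \cite{KS}. Far from the compact groups, the natural candidates are the Ginibre processes of types $C$ and $D$, with kernels $\sinh(z\bar z')$ and $\cosh(z\bar z')$, see \cite[Section 1.7]{Ka}. In the physics literature the statistics at such symmetry points are expected to be universal; see \cite{CXLR} for the densities in the non-Hermitian classes C and D. In this article we prove this universality for matrices with prescribed singular values, under a necessary and sufficient condition, and we find all the limits that occur when the condition fails.

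\subsection{Limits on the unit circle: main results}

Let $G$ be $SO(2N+1,\C)$, $Sp(2N,\C)$ or $SO(2N,\C)$; we refer to these as types $B$, $C$, $D$. We define $G$ by an antidiagonal bilinear form with entries $\pm1$, so that its unitary elements form a maximal compact subgroup $K$. Fix numbers $h_1\ge\dots\ge h_N\ge0$, depending on $N$ in an arbitrary way, and put
\[
M=U_1\,\mathrm{diag}\bigl(e^{h_1},\dots,e^{h_N},[1],e^{-h_N},\dots,e^{-h_1}\bigr)\,U_2 .
\]
Here $U_1,U_2$ are independent Haar elements of $K$, and the entry $1$ is present only in type $B$. Apart from a forced eigenvalue $1$ in type $B$, which we always discard, the eigenvalues of $M$ are $e^{\pm\zeta_1},\dots,e^{\pm\zeta_N}$ with $\zeta_j\in\C/2\pi\ii\Z$. Set
\[
r_j=\tanh^2h_j,\qquad r=\sum_{j=1}^N r_j,\qquad g=N-r=\sum_{j=1}^N\frac1{\cosh^2h_j}.
\]
In the language of wires, the $r_j$ are the reflection eigenvalues and $g$ is the conductance.

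\begin{df}\label{df:conv}
Let $\nu$ be an even probability measure on $\R$, let $J$ be an open interval on which $\Psi(u)=\int e^{2uy}\nu(dy)$ is finite, and let $\sigma\in\{0,1,-1\}$. Put
\[
\mathsf K(\omega,\omega')=\int_J e^{u\omega}\bigl(e^{u\bar\omega'}+\sigma e^{-u\bar\omega'}\bigr)\frac{du}{\Psi(u)} .
\]
Given $z_N\in\C$, $\delta=\delta_N\to0$ and $f\in C_c(\C)$, let $f^N(\zeta)=\sum_{m\in\Z}f\bigl((\zeta+2\pi\ii m-z_N)/\delta\bigr)$. We say that the spectrum \emph{converges at $z_N$ on the scale $\delta$ to $\PP(\nu,J,\sigma)$} if, for all $k$ and all $f_1,\dots,f_k\in C_c(\C)$,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\E\sum_{\substack{j_1,\dots,j_k\\ \text{distinct}}}\prod_{a=1}^k\bigl(f_a^N(\zeta_{j_a})+f_a^N(-\zeta_{j_a})\bigr)
=\int\det[\mathsf K(\omega_a,\omega_b)]_{a,b=1}^k\prod_{a=1}^k f_a(\omega_a)\frac{\nu(dy_a)\,d\varphi_a}{2\pi},
\end{equation}
where $\omega_a=y_a+\ii\varphi_a$.
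\end{df}

This is convergence of all correlation measures to those of a determinantal process. When $\sigma=\pm1$ the configurations are symmetric under $\omega\mapsto-\omega$, and the determinantal process lives on $\C/\{\pm1\}$. By Hadamard's inequality and the method of moments, \eqref{eq:conv} implies convergence in law.

Let $\nu_*(dy)=\pi^{-1/2}e^{-y^2}dy$, for which $\Psi(u)=e^{u^2}$. In the variable $z=\omega/\sqrt2$, the process $\PP(\nu_*,\R,\sigma)$ has kernel
\[
e^{z\bar z'}+\sigma e^{-z\bar z'}\qquad\text{with respect to}\qquad \pi^{-1}e^{-|z|^2}d^2z .
\]
For $\sigma=0,-1,1$ these are the Ginibre processes of types $A$, $C$, $D$. For $\theta\in(-\pi,\pi]$ put $\sigma(\theta)=0$ if $\theta\ne0,\pi$, and
\[
(\sigma(0),\sigma(\pi))=(-1,1),\quad(-1,-1),\quad(1,1)\qquad\text{in types }B,\ C,\ D .
\]

\begin{thm}\label{thm:circle}
Fix the type and $\theta\in(-\pi,\pi]$, and let $N\to\infty$.
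\begin{enumerate}
\item If $g\to\infty$ and $r\to\infty$, then the spectrum converges at $\ii\theta$ on the scale $\delta=(1/g-1/N)^{1/2}$ to $\PP(\nu_*,\R,\sigma(\theta))$.
\item If $r_j\to\alpha_j$ for each $j$ and $r\to\gamma+\sum_j\alpha_j<\infty$, then the spectrum converges at $\ii\theta$ on the scale $1/N$ to $\PP(\nu,(-1,1),\sigma(\theta))$, where $\nu$ is determined by
\begin{equation}\label{eq:Psi}
\Psi(u)=e^{\gamma u^2}\prod_{j\ge1}\frac1{1-\alpha_ju^2}.
\end{equation}
\item If $g$ stays bounded and $\delta\to0$, then the expected number of eigenvalues within distance $\delta$ of $e^{\ii\theta}$ is $O(\delta)$.
\end{enumerate}
\end{thm}

The measure in (2) is the law of $\sqrt{\gamma/2}\,\xi+\frac12\sum_j\sqrt{\alpha_j}(\xi_j-\xi_j')$, where $\xi$ is standard normal, $\xi_j,\xi_j'$ are standard exponential, and all are independent. The functions \eqref{eq:Psi} are even members of the family that appears in the work of Olshanski and Vershik \cite{OV}. If all the parameters vanish, we recover the sine and Katz--Sarnak kernels. If $\sigma=0$ and all $\alpha_j=0$, we get the weak non-Hermiticity kernel of \cite{FKS}.

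Our second result says that this list is complete.

\begin{thm}\label{thm:converse}
Let $z_N=\ii\theta$ and let $\delta\to0$ be any scale. Suppose that the limits on the left side of \eqref{eq:conv} all exist and are finite, and that they are not identically zero for $k=1$. Then they are the correlation measures of a dilation of one of the processes in Theorem \ref{thm:circle}(1),(2). The limit is a dilation of $\PP(\nu_*,\R,\sigma(\theta))$ if and only if $g\to\infty$ and $N-g\to\infty$.
\end{thm}

\subsection{Further results and outlook}

The same method describes the rest of the spectrum. For $|s|<N$ define $x(s)$ and $y(s)$ by
\begin{equation}\label{eq:xy}
\sum_{j=1}^N\frac{\sinh x(s)}{\cosh x(s)+\cosh 2h_j}=s,\qquad y(s)=\frac{x(s)}2-\artanh\frac sN .
\end{equation}
The function $y$ is odd and nondecreasing, and $y'(0)=1/g-1/N$; see \eqref{eq:yprime}. Put $m_p=N^{-1}\sum_j\cosh(2ph_j)$.

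\begin{thm}\label{thm:ring}
Suppose that $h_1$ is bounded and $r/N$ is bounded away from zero.
\begin{enumerate}
\item For every continuous $f$ on $\C/2\pi\ii\Z$, in probability,
\[
\frac1{2N}\sum_{j=1}^N\bigl(f(\zeta_j)+f(-\zeta_j)\bigr)-\int_{-N}^N\int_{-\pi}^{\pi}f(y(s)+\ii\varphi)\,\frac{d\varphi}{2\pi}\,\frac{ds}{2N}\longrightarrow0 .
\]
\item If $s_N/N$ tends to a point of $(0,1)$, then the spectrum converges at $y(s_N)+\ii\theta$ on the scale $y'(s_N)^{1/2}$ to $\PP(\nu_*,\R,0)$.
\item The spectrum converges at $\frac12\log m_1+\ii\theta$ on the scale $\bigl((m_2/m_1^2-1)/(4N)\bigr)^{1/2}$ to $\PP(\nu_*,(-\infty,0),0)$.
\end{enumerate}
\end{thm}

The measure in (1) is the Haagerup--Larsen measure. The process in (3) is the Ginibre edge process, since $\int_{-\infty}^0e^{uz-u^2}du=\frac{\sqrt\pi}2e^{z^2/4}\operatorname{erfc}(z/2)$. The inner half of the ring is obtained by inversion.

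We do not treat the real forms, such as $U(N,N)$ and $Sp(2N,\R)$. We also do not identify the unscaled limit of the spectrum when $g$ is bounded.

\subsection{Methodology}

Classical formulas of Harish-Chandra express the $k$-point correlations through $k$ coordinates of an auxiliary random vector $Y$. The Laplace transform of these coordinates is a spherical function whose spectral parameter differs from $\rho$, the half-sum of the positive roots, in $k$ places. Such a function is a $k\times k$ determinant of one-variable functions. This reduction is due to Gorin and Sun \cite{GS} in type $A$, and to Cuenca and Gorin \cite[Section 3.4]{CG} for $q$-specialized characters of types $B$, $C$, $D$. Both derive it from label--variable duality and the expansion of a character into hooks. Theorem \ref{thm:multi} is the version that we need.

In those papers the one-variable function is a double contour integral. We need estimates that hold for all singular values, and we obtain them from a different expression. Theorem \ref{thm:one} writes the function through a positive mixture of log-convex functions. Positivity reduces its asymptotics to locating the mean of a one-dimensional density. Log-convexity then turns this local information into tail bounds for all coordinates of $Y$.

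\subsection{Terminology and conventions}

\begin{itemize}
\item In types $B,C,D$ we set $\epsilon=\frac12,1,0$ and $\eta=-1,-1,1$. Thus $\sigma(0)=\eta$ and $\sigma(\pi)=(-1)^{2\epsilon}\eta$.
\item We write $\rho$ both for the set $\{\epsilon,1+\epsilon,\dots,N-1+\epsilon\}$ and for the vector with these coordinates. Coordinates in $\R^N$ are indexed by $\ell\in\rho$.
\item $W$ is the group of all signed permutations of coordinates. The Weyl group $W_0$ equals $W$ in types $B,C$ and has index two in type $D$.
\item $\chi_s(\zeta)=e^{s\zeta}+\eta e^{-s\zeta}$ for $s\ne0$, and $\chi_0=1$.
\item Positive constants $c,C$ do not depend on $N$. Asymptotic estimates are meant for large $N$.
\end{itemize}

\section{Eigenvalues and spherical functions}

\subsection{The joint law}

Let $\Delta(\zeta)=\det[\chi_m(\zeta_\ell)]_{\ell,m\in\rho}=\sum_{w\in W_0}\sgn(w)e^{\langle w\rho,\zeta\rangle}$ be the Weyl denominator. The following statement is a consequence of standard harmonic analysis; compare \cite{KK} for $GL(N,\C)$.

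\begin{prop}\label{prop:law}
There is a compactly supported, positive, $W$-invariant measure $\A$ on $\R^N$ with the following properties.
\begin{enumerate}
\item The integral $\int e^{2\langle s,y\rangle}\A(dy)$ is continuous in $h$, and equals $1$ if $s=\rho$ or $h=0$. If the $h_j$ are distinct and positive, and the $s_\ell$ are distinct and positive (or zero in type $D$), then
\begin{equation}\label{eq:sph}
\int e^{2\langle s,y\rangle}\A(dy)=c(s)\,\frac{\det[\chi_{s_\ell}(2h_j)]}{\det[\chi_\ell(2h_j)]},
\end{equation}
where $c(s)$ does not depend on $h$.
\item Modulo $W$, the law of $(\zeta_1,\dots,\zeta_N)=y+\ii\varphi$ is proportional to $|\Delta(y+\ii\varphi)|^2\A(dy)\,d\varphi$.
\end{enumerate}
\end{prop}

\begin{proof}
First replace the law of $M$ by a continuous, compactly supported, bi-$K$-invariant density $f$ on $G$. Let $T$ be the diagonal torus and $\mathcal U$ the upper unipotent subgroup. By Weyl's integration formula for complex groups \cite[Chapters V, XI]{Kn}, the eigenvalue density at $t=\exp(y+\ii\varphi)\in T$ is proportional to $|\Delta|^4\int_{G/T}f(xtx^{-1})\,dx$. By the Iwasawa decomposition, this integral is proportional to $\int_{\mathcal U}f(utu^{-1})\,du$. The substitution $u\mapsto t^{-1}utu^{-1}$ has Jacobian $|\Delta|^2e^{-2\langle\rho,y\rangle}$. So the density is proportional to $|\Delta|^2\A_f(y)$, where
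\[
\A_f(y)=e^{2\langle\rho,y\rangle}\int_{\mathcal U}f(e^yu)\,du
\]
is the Abel transform of $f$.

The function $\A_f$ is $W_0$-invariant. With $du$ suitably normalized, $\int e^{2\langle s,y\rangle}\A_f(y)dy$ is the integral of $f$ against the spherical function, whose value at $e^h$ is
\[
\prod_{\alpha>0}\frac{\langle\alpha,\rho\rangle}{\langle\alpha,s\rangle}\cdot\frac{\sum_{w\in W_0}\sgn(w)e^{2\langle ws,h\rangle}}{\sum_{w\in W_0}\sgn(w)e^{2\langle w\rho,h\rangle}},
\]
see \cite[Chapter IV, Theorem 5.7]{He}. Now let $f$ tend weakly to the law of $M$, with supports in a fixed compact set. The positive measures $\A_f(y)dy$ have uniformly bounded supports and convergent Laplace transforms, so they converge weakly to a measure $\A$. This proves both claims in types $B$ and $C$. In type $D$ we also average $\A$ over a sign change, which turns the sum in the numerator into a multiple of $\det[\chi_{s_\ell}(2h_j)]$. This does not affect (2), because $|\Delta|^2$ is $W$-invariant.
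\end{proof}

\subsection{Correlation measures}

Let $Y=(Y_\ell)_{\ell\in\rho}$ have law $e^{2\langle\rho,y\rangle}\A(dy)$. The invariance of $\A$ gives
\begin{equation}\label{eq:sym}
\E\, e^{2\langle w\rho-\rho,Y\rangle}=1\quad(w\in W),\qquad \Prob(-Y_\ell\in dy)=e^{-4\ell y}\,\Prob(Y_\ell\in dy).
\end{equation}
Put $Z_\ell=Y_\ell+\ii\Theta_\ell$, where the $\Theta_\ell$ are uniform on $\R/2\pi\Z$ and independent of each other and of $Y$. We extend the indices to $\pm\rho$ by $Z_{-\ell}=-Z_\ell$ and $Y_{-\ell}=-Y_\ell$. In type $D$, the indices $+0$ and $-0$ are counted separately.

\begin{prop}\label{prop:corr}
For bounded measurable functions $f_1,\dots,f_k$ on $\C/2\pi\ii\Z$,
\begin{equation}\label{eq:corr}
\E\sum_{\substack{j_1,\dots,j_k\\ \text{distinct}}}\prod_{a=1}^k\bigl(f_a(\zeta_{j_a})+f_a(-\zeta_{j_a})\bigr)
=\sum_{\substack{\ell_1,\dots,\ell_k\in\pm\rho\\ |\ell_a|\text{ distinct}}}\E\Bigl[\prod_{a=1}^kf_a(Z_{\ell_a})\cdot\det\bigl[\chi_{\ell_b}(\bar Z_{\ell_a})e^{-\ell_a\bar Z_{\ell_a}}\bigr]_{a,b=1}^k\Bigr].
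\end{equation}
The determinant is a sum of at most $2^kk!$ exponentials, each of modulus $e^{\langle w\rho-\rho,Y\rangle}$ for some $w\in W$.
\end{prop}

\begin{proof}
Let $Q$ be $W$-invariant. In $\int Q\,\Delta\bar\Delta\,\A(dy)d\varphi$, expand $\Delta$ as a sum over $W_0$. All the terms contribute equally. Since $e^{\langle\rho,\zeta\rangle}=e^{2\langle\rho,y\rangle}e^{-\langle\rho,\bar\zeta\rangle}$, we get
\[
\E\,Q(\zeta_1,\dots,\zeta_N)=\mathrm{const}\cdot\E\Bigl[Q(Z)\det\bigl[\chi_m(\bar Z_\ell)e^{-\ell\bar Z_\ell}\bigr]_{\ell,m\in\rho}\Bigr].
\]
The average of row $\ell$ over $\Theta_\ell$ is the $\ell$-th row of the identity matrix. Taking $Q=1$ shows that the constant is $1$. Now take for $Q$ the sum on the left of \eqref{eq:corr}, and in each term average the $N-k$ unused rows. It remains to absorb the signs of the arguments into the indices. Changing the sign of $\ell_a$ multiplies row $a$ and column $a$ by $\eta$, so it preserves the determinant. The last claim follows by expanding the determinant.
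\end{proof}

\section{Spherical functions near $\rho$}

\subsection{Exact formulas: statements of results}

For $\ell\in\rho$ put $\mu(s,\ell)=\E\,e^{2(s-\ell)Y_\ell}$.

\begin{thm}\label{thm:multi}
For distinct $\ell_1,\dots,\ell_k\in\rho$ and distinct positive $s_1,\dots,s_k\notin\epsilon+\Z$,
\[
\E\exp\Bigl(2\sum_{a=1}^k(s_a-\ell_a)Y_{\ell_a}\Bigr)=\det\Bigl[\frac{\mu(s_a,\ell_b)}{s_a^2-\ell_b^2}\Bigr]\Big/\det\Bigl[\frac1{s_a^2-\ell_b^2}\Bigr].
\]
\end{thm}

Let $\lambda_1,\dots,\lambda_n$ be the numbers $e^{\pm2h_1},\dots,e^{\pm2h_N}$, together with an additional $1$ in type $C$. Thus $n=2N+1$ in type $C$, and $n=2N$ in types $B$ and $D$. Let $(d_0,\dots,d_n)$ be uniform on the simplex $\{d_j\ge0,\ \sum d_j=1\}$. For $1\le i\le n$ and $s\in\R$ define
\[
X_i=d_0\lambda_i+\sum_{j=1}^nd_j\lambda_j,\qquad F_i(s)=\E\,X_i^{\,s-N-\epsilon}.
\]
Each $F_i$ is positive and log-convex. For $\ell\in\rho$ let $e=N-1+\epsilon-\ell$, and put
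\[
c_{i\ell}=\frac{\lambda_i\,\mathsf e_e(\lambda_1,\dots,\widehat{\lambda_i},\dots,\lambda_n)}{n\binom{n-1}{e}}>0,\qquad L_\ell(s)=\sum_{i=1}^nc_{i\ell}F_i(s),
\]
where $\mathsf e_e$ is the elementary symmetric polynomial of degree $e$. Finally, put
\[
q_\ell(s)=\frac{s-\ell}{2s},\qquad\frac{\ell-s}{2\ell},\qquad\frac{(s-\ell)(N-s)}{2s(N+\ell)}\qquad\text{in types }B,\ C,\ D .
\]

\begin{thm}\label{thm:one}
For $\ell\in\rho$ and $s>0$ we have $L_\ell(\ell)=1$ and
\[
\mu(s,\ell)=\bigl(1-q_\ell(s)\bigr)L_\ell(s)+q_\ell(s)L_\ell(-s).
\]
In particular, $L_\ell(\pm s)$ is a convex combination of the ratios $F_i(\pm s)/F_i(\ell)$.
\end{thm}

\subsection{Exact formulas: proofs of results}

\begin{proof}[Proof of Theorems \ref{thm:multi} and \ref{thm:one}]
By continuity we may assume that the $h_j$ are distinct and positive, so that the $\lambda_i$ are distinct.

\smallskip
\emph{Step 1.} Let $\Lambda=\{N+\epsilon-n,\dots,N+\epsilon-1\}$. This set contains $\pm\rho$. Define $A_m(s)$ by the interpolation conditions
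\[
\lambda_i^s=\sum_{m\in\Lambda}A_m(s)\lambda_i^m,\qquad i=1,\dots,n .
\]
Let $p(s)=\prod_{m\in\Lambda}(s-m)$. We claim that for $\ell\in\rho$,
\begin{equation}\label{eq:A}
A_\ell(s)=A^0_\ell(s)L_\ell(s),\qquad A_\ell^0(s)=\frac{p(s)}{(s-\ell)p'(\ell)} .
\end{equation}

Put $m_0=\min\Lambda$ and $R(\lambda)=\lambda^{s-m_0}-\sum_mA_m(s)\lambda^{m-m_0}$. This is the remainder in polynomial interpolation of $\lambda^{s-m_0}$. So it equals $\prod_j(\lambda-\lambda_j)$ times the divided difference of that power at $\lambda_1,\dots,\lambda_n,\lambda$. By the Hermite--Genocchi formula, a divided difference of order $n$ is $1/n!$ times the average of the $n$-th derivative over uniform convex combinations of the nodes. At $\lambda=\lambda_i$ it therefore equals $p(s)F_i(s)/n!$.

Now $\lambda R'-(s-m_0)R=\sum_m(s-m)A_m(s)\lambda^{m-m_0}$ is a polynomial of degree less than $n$, and its value at $\lambda_i$ is $\lambda_iR'(\lambda_i)$. Lagrange's formula gives
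\[
\sum_{m\in\Lambda}(s-m)A_m(s)\lambda^{m-m_0}=\frac{p(s)}{n!}\sum_{i=1}^n\lambda_iF_i(s)\prod_{j\ne i}(\lambda-\lambda_j).
\]
Compare the coefficients of $\lambda^{\ell-m_0}=\lambda^{n-1-e}$, and use $p'(\ell)=(-1)^ee!\,(n-1-e)!$. This proves \eqref{eq:A}. Since $A_\ell(\ell)=1$, we get $L_\ell(\ell)=1$. Note also that $L_\ell(s)\to1$ as $h\to0$.

\smallskip
\emph{Step 2.} For $s>0$ define $C_\ell(s)$ by $\chi_s(2h_j)=\sum_{\ell\in\rho}C_\ell(s)\chi_\ell(2h_j)$, $j=1,\dots,N$. The matrix of this system is invertible, since its determinant is a Weyl denominator at a regular point. The same identity holds at $-2h_j$, and in type $C$ also at $0$. Hence $\sum_\ell C_\ell(s)\chi_\ell(\log\lambda)$ interpolates $\lambda^s+\eta\lambda^{-s}$ at all the $\lambda_i$, using only exponents from $\Lambda$. By uniqueness,
\begin{equation}\label{eq:C}
C_\ell(s)=A_\ell(s)+\eta A_\ell(-s).
\end{equation}
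As $h\to0$ this tends to $C^0_\ell(s)=A^0_\ell(s)+\eta A_\ell^0(-s)$. The polynomial $p$ is even in type $B$ and odd in type $C$, while $p(s)/(s+N)$ is odd in type $D$. Therefore
\begin{equation}\label{eq:C0}
C^0_\ell(s)=\frac{2p(s)}{p'(\ell)(s^2-\ell^2)}\times
\begin{cases}s&\text{in type }B,\\ \ell&\text{in type }C,\\ s(N+\ell)/(N+s)&\text{in type }D,\end{cases}
\end{equation}
and in each type $\eta A^0_\ell(-s)=q_\ell(s)C_\ell^0(s)$.

\smallskip
\emph{Step 3.} Apply \eqref{eq:sph} to the vector obtained from $\rho$ by replacing each $\ell_a$ with $s_a$. By Cramer's rule, the ratio of determinants is $\det[C_{\ell_b}(s_a)]$. Letting $h\to0$ identifies the factor $c(s)$, and we obtain
\[
\E\exp\Bigl(2\sum_a(s_a-\ell_a)Y_{\ell_a}\Bigr)=\frac{\det[C_{\ell_b}(s_a)]}{\det[C^0_{\ell_b}(s_a)]}.
\]
For $k=1$ this reads $\mu(s,\ell)=C_\ell(s)/C^0_\ell(s)$. Together with \eqref{eq:A}--\eqref{eq:C0} and continuity in $s$, it proves Theorem \ref{thm:one}. For general $k$, substitute $C_\ell(s)=\mu(s,\ell)C_\ell^0(s)$ and cancel the row and column factors in \eqref{eq:C0}. This proves Theorem \ref{thm:multi}.
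\end{proof}

\subsection{Integral representation and asymptotics}

Put $\tau_i=(1-\lambda_i)/(1+\lambda_i)$, and let $\epsilon'=\frac12,1,1$ in types $B,C,D$. For $|s|<N$ let $\E_s$ denote the average over $t\in(-1,1)$, where $(1+t)/2$ has the Beta distribution with parameters $(N+s+\epsilon',\,N-s+\epsilon)$.

\begin{lem}\label{lem:beta}
For $|s|<N$, with a factor $\mathcal C>0$ that does not depend on $i$ or $s$,
\begin{equation}\label{eq:beta}
F_i(s)=\frac{\mathcal C}{1+\lambda_i}\,\E_s\Bigl[\frac1{1+\tau_it}\prod_{j=1}^N\frac1{1-r_jt^2}\Bigr].
\end{equation}
\end{lem}

\begin{proof}
The Hermite--Genocchi formula for $\lambda\mapsto(z+\lambda)^{-1}$ gives $\E(z+X_i)^{-n-1}=(z+\lambda_i)^{-1}\prod_j(z+\lambda_j)^{-1}$. Multiply by $z^{\beta}$, where $\beta=s-N-\epsilon+n\in(-1,n)$, and integrate:
\[
F_i(s)\int_0^\infty\frac{z^\beta\,dz}{(z+1)^{n+1}}=\int_0^\infty\frac{z^\beta\,dz}{(z+\lambda_i)\prod_j(z+\lambda_j)} .
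\]
Now put $t=(z-1)/(z+1)$ and use $z+\lambda_j=\frac12(z+1)(1+\lambda_j)(1+\tau_jt)$.
\end{proof}

In the variable $x$ given by $t=\tanh(x/2)$, formula \eqref{eq:beta} becomes
\begin{equation}\label{eq:I}
F_i(s)=\frac{\mathcal C}{1+\lambda_i}\frac{I_i(s)}{I_0(s)},\qquad I_i(s)=\int_\R e^{sx-V(x)-E_i(x)}dx,\qquad I_0(s)=\int_\R e^{sx-V_0(x)-E_0(x)}dx,
\end{equation}
where
\begin{gather*}
V_0=2N\log\cosh(x/2),\qquad V=V_0+\sum_j\log(1-r_jt^2),\\
E_0=-\epsilon'\log(1+t)-\epsilon\log(1-t),\qquad E_i=E_0+\log(1+\tau_it).
\end{gather*}
The functions $V,V_0$ are even, and $|E_0'|,|E_i'|\le3$.

Let $t_1,\dots,t_{2N}$ be the numbers $\tanh(x/2\pm h_j)$. Then $V'(x)=\frac12\sum t_i$, so that \eqref{eq:xy} says $V'(x(s))=s$. Define
\[
g(x)=2V''(x)=\frac12\sum_i(1-t_i^2),\qquad r(x)=\frac1{4N}\sum_{i<j}(t_i-t_j)^2 .
\]
We have $g(0)=g$, $r(0)=r$ and $g(x)+r(x)=N-V'(x)^2/N$. Consequently
\begin{equation}\label{eq:yprime}
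y'(s)=\frac1{g(x)}-\frac1{g(x)+r(x)}=\frac{r(x)}{g(x)(g(x)+r(x))},\qquad x=x(s).
\end{equation}
Each of $1-t_i^2$ and $t_i-t_j$ is a constant divided by a product of two factors $\cosh(x/2\pm h)$. Therefore
\begin{equation}\label{eq:stable}
|g'(x)|\le g(x),\qquad|r'(x)|\le2r(x).
\end{equation}

\begin{lem}\label{lem:mean}
There is an absolute constant $C$ such that, whenever $g(x(s))\ge36$,
\[
|(\log F_i)'(s)-2y(s)|\le C/g(x(s))\qquad\text{for all }i .
\]
\end{lem}

\begin{proof}
Let $\kappa=V''(x(s))\ge18$. The number $(\log I_i)'(s)-x(s)$ is the mean of a density proportional to $e^{-U(u)}$, where
\[
U(u)=(V+E_i)(x(s)+u)-(V+E_i)(x(s))-su .
\]
By \eqref{eq:stable}, $|V'''|\le V''$, so $\kappa e^{-|u|}\le V''(x(s)+u)\le\kappa e^{|u|}$. Integrating, we get
\[
\kappa u^2/3-3\le U(u)\le2\kappa u^2+3,\qquad|U(u)-U(-u)|\le\kappa|u|^3+6|u|\qquad(|u|\le1),
\]
and $U(u)\ge\kappa|u|/3-3|u|\ge\kappa|u|/6$ for $|u|\ge1$. Hence $\int e^{-U}du\ge c\kappa^{-1/2}$, while
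\[
\Bigl|\int ue^{-U}du\Bigr|\le C\int_0^1u(\kappa u^3+u)e^{-\kappa u^2/3}du+2\int_1^\infty ue^{-\kappa u/6}du\le C\kappa^{-3/2}.
\]
So $(\log I_i)'(s)=x(s)+O(1/\kappa)$. The same argument applies to $I_0$. There the central point is $2\artanh(s/N)$, at which $V_0''=\frac12(g+r)(x(s))\ge\kappa$. Subtracting the two estimates proves the lemma.
\end{proof}

\begin{prop}\label{prop:gauss}
Let $|s_N|<N$, and suppose that $g_N=g(x(s_N))$ and $r_N^*=r(x(s_N))$ tend to infinity. Put $y_N=y(s_N)$ and $\delta^2=y'(s_N)$. Then $\delta\to0$ and $\delta(N-|s_N|)\to\infty$. Moreover, uniformly in $i$ and locally uniformly in $u\in\R$,
\begin{equation}\label{eq:gauss}
(\log F_i)'(s_N+u/\delta)=2y_N+2u\delta+o(\delta).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:yprime}, $\delta^2\le1/g_N$ and $(g_N\delta)^2\ge\frac12\min(g_N,r_N^*)\to\infty$. By \eqref{eq:stable}, $V''\ge cg_N$ within distance $1$ of $x(s_N)$. So for bounded $u$ the point $s=s_N+u/\delta$ lies in the range $(-N,N)$ of $V'$, and $x(s)-x(s_N)=O(1/(g_N\delta))\to0$. Using \eqref{eq:stable} again, $g(x(s))\sim g_N$ and $r(x(s))\sim r_N^*$, whence $y'(s)\sim\delta^2$. Thus $y(s)=y_N+u\delta+o(\delta)$. The error in Lemma \ref{lem:mean} is $O(1/g_N)=o(\delta)$.
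\end{proof}

\subsection{Concentration bound}

\begin{lem}\label{lem:tail}
Let $s>0$ and $s'\in\R$. Suppose that $F_i(s)\le C_0F_i(s')$ and $F_i(-s)\le C_0F_i(s')$ for all $i$. Then for every $\ell\in\rho$,
\[
\mu(s,\ell)\le C_0\bigl(1+2|q_\ell(s)|\bigr)\max_i\exp\bigl((s'-\ell)(\log F_i)'(s')\bigr).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:one}, $\mu(s,\ell)\le C_0(1+2|q_\ell(s)|)\max_iF_i(s')/F_i(\ell)$. The convex function $\log F_i$ lies above its tangent at $s'$.
\end{proof}

We use this together with Markov's inequality, in the form
\begin{equation}\label{eq:markov}
\Prob(Y_\ell\le y)\le e^{2(\ell-s)y}\mu(s,\ell)\quad(\ell\ge s),\qquad\Prob(Y_\ell\ge y)\le e^{2(\ell-s)y}\mu(s,\ell)\quad(\ell\le s).
\end{equation}

\section{A convergence criterion}

The next proposition reduces all the local limits to statements about a single coordinate of $Y$. In it, $(\nu,J)$ is one of the pairs from Theorems \ref{thm:circle} and \ref{thm:ring}.

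\begin{prop}\label{prop:crit}
Let $\delta\to0$, and let $s_N,y_N$ be such that the endpoints of the interval $\delta\cdot(-N-s_N,\,N-s_N)$ tend to those of $J$. Suppose that either
\begin{itemize}
\item[(a)] $s_N=y_N=0$, in which case we put $\sigma=\sigma(\theta)$; or
\item[(b)] $\delta s_N\to\infty$ and $y_N/\delta\to\infty$, in which case we put $\sigma=0$.
\end{itemize}
Assume also the following two conditions.
\begin{itemize}
\item[(H1)] Let $u,v\in J$, both positive in case (a). If $\ell\in\rho$ and $s>0$ satisfy $\delta(\ell-s_N)\to u$ and $\delta(s-s_N)\to v$, then $e^{-2y_N(s-\ell)}\mu(s,\ell)\to\Psi(v)/\Psi(u)$.
\item[(H2)] For each $A>0$ there is $C$ such that $\Prob(|Y_\ell-y_N|\le A\delta)\le Ce^{-\delta|\ell-s_N|}$ for all $\ell\in\rho$.
\end{itemize}
Then the spectrum converges at $z_N=y_N+\ii\theta$ on the scale $\delta$ to $\PP(\nu,J,\sigma)$.
\end{prop}

\begin{proof}
\emph{Step 1.} Put $\nu_u(dy)=e^{2uy}\nu(dy)/\Psi(u)$. Let $\ell_a\in\rho$ satisfy $\delta(\ell_a-s_N)\to u_a$, where $u_1,\dots,u_k\in J$ are distinct, and positive in case (a). We claim that
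\begin{equation}\label{eq:indep}
\bigl((Y_{\ell_a}-y_N)/\delta\bigr)_{a=1}^k\quad\text{converges in law to}\quad\nu_{u_1}\otimes\dots\otimes\nu_{u_k}.
\end{equation}

Take $v_a\ne u_a$ close to $u_a$, and $s_a\notin\epsilon+\Z$ with $\delta(s_a-s_N)\to v_a$. Then $s_a^2-\ell_b^2$ is asymptotic to $\delta^{-2}(v_a^2-u_b^2)$ in case (a), and to $2s_N\delta^{-1}(v_a-u_b)$ in case (b). The limiting Cauchy determinants are nonzero. So Theorem \ref{thm:multi} and (H1) give
\[
\E\exp\Bigl(2\sum_a(s_a-\ell_a)(Y_{\ell_a}-y_N)\Bigr)\longrightarrow\prod_a\frac{\Psi(v_a)}{\Psi(u_a)} .
\]
This holds for a dense set of $v$ near $u$. Laplace transforms are positive and convex, so they converge uniformly near the origin, and \eqref{eq:indep} follows. In case (a), since $\nu$ is even, \eqref{eq:indep} extends to $\ell_a\in\pm\rho$ whenever the $|u_a|$ are distinct and nonzero.

\smallskip
\emph{Step 2.} Condition (H2) also holds for the negative indices. In case (a) this is immediate. In case (b), let $\ell\in\rho$. By \eqref{eq:sym},
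\[
\Prob(|Y_{-\ell}-y_N|\le A\delta)\le e^{-4\ell(y_N-A\delta)}Ce^{-\delta|\ell-s_N|}\le Ce^{-2\delta\ell-\delta|\ell-s_N|}\le Ce^{-\delta(\ell+s_N)} .
\]

\smallskip
\emph{Step 3.} Apply \eqref{eq:corr} to the functions $f_a^N$. Write $u_a=\delta(\ell_a-s_N)$ and $Z_{\ell_a}=z_N+\delta\omega_a$, where $\operatorname{Im}\omega_a$ is uniform on $(-\pi/\delta,\pi/\delta]$. Split each column of the determinant into its two exponentials. The summand becomes
\begin{equation}\label{eq:split}
\delta^k\sum_{S\subset\{1,\dots,k\}}\ \prod_{b\in S}\bigl(\eta e^{2\ii\theta\ell_b}\bigr)\cdot T_S(u),
\end{equation}
where
\[
T_S(u)=\delta^{-k}\,\E\Bigl[\prod_af_a(\omega_a)\cdot\det\bigl[e^{(\pm\ell_b-\ell_a)(y_N+\delta\bar\omega_a)}\bigr]\Bigr],
\]
and the sign is minus exactly when $b\in S$. If $\ell_b=0$, the sets $S$ containing $b$ are omitted.

Let the $f_a$ be supported in $\{|\omega|\le A\}$. The imaginary parts of the $\omega_a$ are independent of $Y$, and they all lie in $[-A,A]$ with probability $O(\delta^k)$. Each term of the determinant has modulus $e^{\langle w\rho-\rho,Y\rangle}$, whose second moment is $1$ by \eqref{eq:sym}. The Cauchy--Schwarz inequality and Step 2 give
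\begin{equation}\label{eq:dom}
|T_S(u)|\le C\,\Prob\bigl(|Y_{\ell_a}-y_N|\le A\delta\text{ for all }a\bigr)^{1/2}\le C\prod_ae^{-|u_a|/(2k)} .
\end{equation}
In particular, the tuples containing a zero index contribute $O(\delta)$, and we discard them.

Regard $T_S$ as a step function on $\R^k$ with mesh $\delta$, equal to zero where there is no admissible tuple. In case (a) for every $S$, and in case (b) for $S=\varnothing$, Step 1 shows that for almost every $u$,
\begin{equation}\label{eq:TS}
T_S(u)\longrightarrow\mathbf 1_{J^k}(u)\int\det\bigl[e^{(\pm u_b-u_a)\bar\omega_a}\bigr]\prod_af_a(\omega_a)\frac{\nu_{u_a}(dy_a)\,d\varphi_a}{2\pi}.
\end{equation}
In case (b) with $S\ne\varnothing$ and $u$ fixed, the determinant in $T_S$ is at most $C\exp(-y_Ns_N+C\delta s_N)$ on the support of the $f_a$, so $T_S(u)\to0$. By \eqref{eq:dom}, all these limits hold in $L^1(\R^k)$.

\smallskip
\emph{Step 4.} We sum \eqref{eq:split} over the indices. In case (a) with $\theta\in\{0,\pi\}$ we have $\eta e^{2\ii\theta\ell}=\sigma(\theta)$ for all $\ell$. In case (a) with any other $\theta$, the terms with $S\ne\varnothing$ vanish in the limit. To see this, approximate the limit of $T_S$ in $L^1$ by a smooth compactly supported function, and sum by parts in $\ell_b$ for some $b\in S$, using $e^{2\ii\theta}\ne1$. So in every case the limit of \eqref{eq:corr} is
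\[
\int_{J^k}du\int\det\bigl[e^{u_b\bar\omega_a}+\sigma e^{-u_b\bar\omega_a}\bigr]\prod_af_a(\omega_a)\frac{e^{2u_ay_a-u_a\bar\omega_a}}{\Psi(u_a)}\,\frac{\nu(dy_a)\,d\varphi_a}{2\pi}.
\]
Since $2y_a-\bar\omega_a=\omega_a$, we can move the factor $e^{u_b\omega_b}/\Psi(u_b)$ and the integral over $u_b$ into column $b$. The result is \eqref{eq:conv}.
\end{proof}

\section{Scaling limits of the spectrum}

\subsection{The unit circle}

\begin{proof}[Proof of Theorem \ref{thm:circle}(1)]
Proposition \ref{prop:gauss} applies with $s_N=y_N=0$. We check case (a) of Proposition \ref{prop:crit}, with $J=\R$.

Integrating \eqref{eq:gauss} gives $F_i(u/\delta)/F_i(0)\to e^{u^2}$, uniformly in $i$ and locally uniformly in $u$. In the setting of (H1), both $L_\ell(s)$ and $L_\ell(-s)$ therefore tend to $e^{v^2-u^2}$, and $q_\ell(s)$ is bounded. So (H1) follows from Theorem \ref{thm:one}.

For (H2) take $s=s'=(A+2)/\delta$. Then $F_i(-s)\le2F_i(s)$ and $(\log F_i)'(s)\ge(2A+3)\delta$. For $\ell\ge s$ we have $|q_\ell(s)|\le(\ell-s)/(2s)\le\delta(\ell-s)$. Lemma \ref{lem:tail} and \eqref{eq:markov} give
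\[
\Prob(Y_\ell\le A\delta)\le2\bigl(1+2\delta(\ell-s)\bigr)e^{-3\delta(\ell-s)}\le Ce^{-\delta\ell}.
\]
For $\ell<s$ the required bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}(2)]
We use case (a) of Proposition \ref{prop:crit} with $\delta=1/N$, for which (H2) is trivial. For $\ell\in\rho$, let $(\pi_i)$ be the probability vector proportional to $(c_{i\ell}/(1+\lambda_i))$. By Lemma \ref{lem:beta} and $L_\ell(\ell)=1$,
\[
L_\ell(s)=\frac{H(s)}{H(\ell)},\qquad H(s)=\E_s\Bigl[\sum_i\frac{\pi_i}{1+\tau_it}\cdot\prod_j\frac1{1-r_jt^2}\Bigr].
\]

We first show that no $\pi_i$ is large. Let $\mathsf e_e,\mathsf e_{e-1}$ be evaluated at all the $\lambda$'s except $\lambda_i$ and $\lambda_j$. Then
\[
\frac{c_{i\ell}}{c_{j\ell}}=\frac{\lambda_i\mathsf e_e+\lambda_i\lambda_j\mathsf e_{e-1}}{\lambda_j\mathsf e_e+\lambda_i\lambda_j\mathsf e_{e-1}}\le\max\Bigl(1,\frac{\lambda_i}{\lambda_j}\Bigr).
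\]
Hence $\pi_i\le3\pi_j$ whenever $\lambda_j\in[\frac12,2]$. Since $\sum\tau_j^2=2r$ is bounded, all but $O(1)$ indices $j$ have this property. So $\max_i\pi_i=O(1/N)$, and the Cauchy--Schwarz inequality gives $\sum_i\pi_i|\tau_i|=O(N^{-1/2})$.

It follows that the expression under $\E_s$ converges to $\Psi(t)$, locally uniformly on $(-1,1)$. It is also at most $(1-|t|)^{-1}(1-t^2)^{-r}$, because $1-r_jt^2\ge(1-t^2)^{r_j}$. Suppose that $s/N\to v\in(-1,1)$. Then both Beta parameters are of order $N$, so $t\to v$ in probability and the majorant is bounded in $L^2$. Thus $H(s)\to\Psi(v)$. In the setting of (H1) we get $L_\ell(\pm s)\to\Psi(v)/\Psi(u)$. As $q_\ell(s)$ is bounded, (H1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}(3)]
We have $V'(x)\le\frac g2\sinh x$ for $x\ge0$, and $V'(x)\le0$ for $x\le0$. So there is a constant $s_0\ge1$ such that the density proportional to $e^{s_0x-V-E_i}$ has logarithmic derivative at least $1$ on $(-\infty,5]$. Its mean is then at least $4$. On the other hand, $I_0(s)$ is proportional to $\Gamma(N+s+\epsilon')\Gamma(N-s+\epsilon)$. Hence $I_0(s)/I_0(0)\to1$ and $(\log I_0)'(s)\to0$ for fixed $s$. By \eqref{eq:I} and convexity, $(\log F_i)'\ge3$ on $[s_0,\infty)$.

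Take $s=s_0+6$ and $s'=s_0+12$. Since $V$ is even and $|E_i(x)-E_i(-x)|\le6|x|$, we have $I_i(-s)\le I_i(s-6)+I_i(s+6)$. As $F_i$ increases on $[s_0,\infty)$, it follows that $F_i(\pm s)\le CF_i(s')$. Lemma \ref{lem:tail} and \eqref{eq:markov} now give $\Prob(Y_\ell\le1)\le C\ell e^{-\ell}$ for $\ell\ge s$.

Apply \eqref{eq:corr} with $k=1$ and estimate as in \eqref{eq:dom}. The expected number of eigenvalues within distance $\delta$ of $e^{\ii\theta}$ is at most $C\delta\sum_{\ell\in\rho}\Prob(|Y_\ell|\le1)^{1/2}=O(\delta)$.
\end{proof}

\subsection{Characterization of the limits}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Every subsequence has a further subsequence that satisfies the assumption of one of the three parts of Theorem \ref{thm:circle}. Indeed, if $r$ is bounded, a diagonal argument and Fatou's lemma give the assumption of (2), with $\gamma\ge0$. Part (3) is excluded, because the limiting intensity is nonzero.

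In the other two cases let $\delta^*$ be the scale from Theorem \ref{thm:circle}. Passing to a further subsequence, assume that $\delta/\delta^*\to c\in[0,\infty]$. On the scale $\delta^*$ the limiting intensity is
\[
\bigl(\mathsf k(2y)+\sigma\mathsf k(2\ii\varphi)\bigr)\frac{\nu(dy)\,d\varphi}{2\pi},\qquad\mathsf k(z)=\int_J\frac{e^{uz}\,du}{\Psi(u)} .
\]
It has no atoms, so $c=0$ would make the limiting intensity on the scale $\delta$ vanish. It has infinite total mass, because $\mathsf k(2y)\ge\mathsf k(0)>0$ and $\mathsf k(2\ii\varphi)\to0$ as $|\varphi|\to\infty$. So $c=\infty$ would make the limiting intensity of the unit disc infinite. Hence $0<c<\infty$, which proves the first claim.

Finally, $\int\mathsf k(2y)\nu(dy)$ equals the length of $J$. The strip $|\varphi|\le1$ therefore has infinite intensity for every dilation of the process in (1), and finite intensity for every dilation of a process in (2). So if the limit is of the first kind, then neither $g$ nor $r$ has a bounded subsequence. The reverse implication follows from the previous paragraph.
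\end{proof}

\subsection{The ring}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
\emph{Step 1.} We first show that
\begin{equation}\label{eq:reflect}
F_i(-s)\le CF_i(s),\qquad0<s<N .
\end{equation}
Since $h_1$ is bounded, the factor $(1+\tau_it)^{-1}$ in \eqref{eq:beta} is bounded above and below, and the other factor is even in $t$. In types $B$ and $C$ the substitution $t\mapsto-t$ turns $\E_{-s}$ into $\E_s$, which gives \eqref{eq:reflect}. In type $D$ it turns $\E_{-s}$ into $\E_{s-1}$, and we use in addition $F_i(s-1)\le e^{2h_1}F_i(s)$.

\smallskip
\emph{Step 2.} We prove (2). From $V'=\frac12\sum t_i$ we get $|y(s)|\le h_1$, so $x(s_N)$ is bounded. Both $g$ and $r$ are of order $N$. By \eqref{eq:stable}, so are $g(x)$ and $r(x)$ for bounded $x$. Hence $\delta$ is of order $N^{-1/2}$, and $y_N=y(s_N)$ is of order $1$. Proposition \ref{prop:gauss} applies, and we are in case (b) of Proposition \ref{prop:crit}.

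In the setting of (H1), formula \eqref{eq:gauss} gives $e^{-2y_N(s-\ell)}L_\ell(s)\to e^{v^2-u^2}$. Also $q_\ell(s)\to0$, and $L_\ell(-s)\le CL_\ell(s)$ by \eqref{eq:reflect}. This proves (H1).

For (H2) put $s_\pm=s_N\pm(A+2)/\delta$. The bound is trivial for $s_-\le\ell\le s_+$. By \eqref{eq:gauss},
\[
(\log F_i)'(s_+)\ge2(y_N+A\delta)+3\delta,\qquad(\log F_i)'(s_-)\le2(y_N-A\delta)-3\delta .
\]
Use Lemma \ref{lem:tail} and \eqref{eq:markov} with $s=s'=s_+$ if $\ell>s_+$, and with $s=s'=s_-$ if $\ell<s_-$. In both cases
\[
\Prob(|Y_\ell-y_N|\le A\delta)\le C\bigl(1+|q_\ell(s)|\bigr)e^{-3\delta|\ell-s|}.
\]
The factor $q_\ell(s)$ is bounded, except in type $C$ for $\ell<s/2$. There $|q_\ell(s)|\le N\le C(\delta|\ell-s|)^2$. This proves (H2).

\smallskip
\emph{Step 3.} We prove (3). Take $s_N=N$, $y_N=\frac12\log m_1$ and $J=(-\infty,0)$. Since $m_2-m_1^2\ge N^{-1}\sum_j\sinh^22h_j\ge c$, the scale $\delta$ is again of order $N^{-1/2}$.

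Write $d_j=\xi_j/(\xi_0+\dots+\xi_n)$ with independent standard exponential $\xi_j$. The $n+1$ numbers averaged in $X_i$ are bounded, with mean $m_1+O(1/N)$ and variance $m_2-m_1^2+O(1/N)$. By the central limit theorem, $\delta^{-1}\log(X_i/m_1)$ converges to the centered normal law of variance $2$, for any choice of $i=i(N)$. Each of the events $\pm(X_i-m_1)>z$ is a linear inequality in the $\xi_j$. Bernstein's inequality therefore gives $\Prob(|X_i-m_1|>z)\le Ce^{-cNz^2}$. As $X_i$ is bounded above and below, exponential moments converge as well:
\[
m_1^{\epsilon}\,e^{-2y_Nu/\delta}F_i(N+u/\delta)\longrightarrow e^{u^2}\qquad(u\in\R),
\]
uniformly in $i$. The logarithms of these functions are convex, so their derivatives converge locally uniformly. This is \eqref{eq:gauss}. The verification of (H1) and (H2) in Step 2 now applies without change; only $s_-$ is needed, since $\ell\le N$.

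\smallskip
\emph{Step 4.} We prove (1). The points $\zeta_j$ lie in a fixed compact set. By the Stone--Weierstrass theorem we may take $f(y+\ii\varphi)=f_0(y)e^{\ii p\varphi}$, with $f_0\in C_c(\R)$ and $p\in\Z$. Let $\Sigma=\sum_j(f(\zeta_j)+f(-\zeta_j))$.

Apply \eqref{eq:corr} to $f$, and then to the pair $f,\bar f$. Every term in the expansion of the determinant has bounded expectation, by \eqref{eq:sym}. A term with $w\rho\ne\rho$ vanishes after averaging over $\Theta$, unless the indices satisfy a nontrivial equation $\pm\ell_b-\ell_a=\pm p$. Therefore
\[
\E\,\Sigma=\sum_{\ell\in\pm\rho}\E f(Z_\ell)+O(1),\qquad\E|\Sigma|^2=\sum_{|\ell|\ne|\ell'|}\E\bigl[f(Z_\ell)\overline{f(Z_{\ell'})}\bigr]+O(N).
\]
By Step 2 and \eqref{eq:indep} with $s_N=\ell$, we have $Y_\ell-y(\ell)\to0$ in probability, uniformly for $\ell/N$ in compact subsets of $(0,1)$. Put $\Sigma_0=\sum_{\ell\in\pm\rho}\int f(y(\ell)+\ii\varphi)\frac{d\varphi}{2\pi}$, omitting $|\ell|=N$ in type $C$. Since $y$ is odd, we obtain $\E\,\Sigma=\Sigma_0+o(N)$ and $\E|\Sigma|^2=|\Sigma_0|^2+o(N^2)$. Hence $(\Sigma-\Sigma_0)/N\to0$ in $L^2$. Finally, $y$ is monotone and bounded, so replacing the sum over $\ell$ by an integral changes $\Sigma_0$ by $o(N)$.
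\end{proof}

\end{document}
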